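# Non-autonomous maximal regularity for divergence-form operators with complex coefficients on irregular domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega\subseteq\mathbb R^d$ be open, and let $A(t,x)$ be a bounded, uniformly $q$-elliptic complex matrix function, measurable in $x$ and $\alpha$-Hölder continuous in $t$. We prove that the equation $u'-\operatorname{div}(A(t)\nabla u)=f$ with mixed boundary conditions has maximal regularity in $L^q(\Omega)$ whenever $\alpha>\max\{1/2,\,1-1/q\}$. Nothing is assumed about $\Omega$. For $d\ge2$ this threshold cannot be lowered on any open set, even for real symmetric coefficients. Thus the exponent $1/2$ of the Hilbert space theory is the wrong one when $q>2$. On $\mathbb R^d$, $d\geq2$, we also decide the endpoints, and so solve the $L^q$ version of Lions' problem in the Hölder scale: maximal regularity holds for all such coefficients if and only if $\alpha>1/2$ and $\alpha\ge1-1/q$. The proof applies the truncated Bellman function method of Carbonaro and Dragičević to two time slices of $A$.

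## 1. Introduction

Throughout, $\Omega\subseteq\mathbb R^d$ is an arbitrary nonempty open set, $1<q<\infty$, and $q'$ is the conjugate exponent. We abbreviate $L^q=L^q(\Omega)$.

Let $A:\Omega\to\mathbb C^{d\times d}$ be bounded, measurable and uniformly accretive, and let $\mathscr V$ be a closed subspace of $W^{1,2}(\Omega)$ containing $W^{1,2}_0(\Omega)$. The form $\int_\Omega\langle A\nabla v,\nabla\varphi\rangle$ defines an operator $\mathcal L^A:\mathscr V\to\mathscr V^*$. Its part in $L^2$ is denoted by $L^A$, so that

$$\int_\Omega (L^Av)\,\overline\varphi=\int_\Omega\langle A\nabla v,\nabla\varphi\rangle,\qquad v\in \mathrm D(L^A),\ \varphi\in\mathscr V. \tag{1}$$

### 1.1. Boundary conditions

The space $\mathscr V$ is either $W^{1,2}(\Omega)$ or, for a closed set $D\subseteq\partial\Omega$, the closure in $W^{1,2}(\Omega)$ of the restrictions of functions in $C_c^\infty(\mathbb R^d\setminus D)$. This covers Neumann, Dirichlet and mixed conditions.

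### 1.2. The $q$-ellipticity condition

Following Carbonaro and Dragičević [CD1], put $\mathcal I_q\xi=\xi+(1-2/q)\overline\xi$ and

$$\Delta_q(A)=\operatorname*{ess\,inf}_{x\in\Omega}\ \min_{|\xi|=1}\operatorname{Re}\langle A(x)\xi,\mathcal I_q\xi\rangle .$$

The matrix is *$q$-elliptic* if $\Delta_q(A)>0$. For $\delta,\Lambda>0$, let $\mathcal A_q(\delta,\Lambda)$ be the class of those $A$ with $\Delta_q(A)\ge\delta$ and $\|A\|_\infty\le\Lambda$. Real elliptic matrices are $q$-elliptic for every $q$. Complex ones are $q$-elliptic for $q$ in an open interval containing $2$.

It is proved in [CD2] that, for $q$-elliptic $A$, the realization $L^A_q$ of $L^A$ in $L^q$ has maximal regularity on every open set. We study the same question for coefficients that depend on time.

### 1.3. Lions' problem in $L^q$

Let $J=(0,T)$ with $T<\infty$. Let $A:[0,T]\to\mathcal A_q(\delta,\Lambda)$ be continuous in the $L^\infty$ norm, with modulus of continuity

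$$\omega(\tau)=\sup_{|t-s|\le\tau}\|A(t)-A(s)\|_\infty .$$

Consider the problem

$$u'(t)+L^{A(t)}u(t)=f(t),\qquad u(0)=0. \tag{P}$$

By a theorem of Lions [L], every $f\in L^2(J;L^2)$ gives a unique *variational solution* $u\in L^2(J;\mathscr V)\cap W^{1,2}(J;\mathscr V^*)$.

Let $1<r<\infty$. We say that (P) has *maximal $L^r(L^q)$-regularity* if the following hold:

- for every $f\in L^r(J;L^q)$ there is a unique solution $u\in W^{1,r}(J;L^q)$ with $u(t)\in\mathrm D(L_q^{A(t)})$ for a.e. $t$;
- this solution satisfies $\|u'\|_{L^r(L^q)}\le C\|f\|_{L^r(L^q)}$;
- it is the variational solution whenever $f$ also lies in $L^2(J;L^2)$.

Lions asked how much regularity in time is needed when $q=r=2$. In that case any Hölder exponent $\alpha>1/2$ suffices [OS, HO]. For $q\ne2$, the results known to us rely on regularity of $A$ in $x$, or on $L^q$ bounds for gradients; see Appendix A. For measurable coefficients such bounds are in general unavailable beyond a small neighbourhood of $q=2$, even on $\mathbb R^2$.

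### 1.4. Maximal regularity on domains

Set

$$\beta_q=\max\{1/2,\ 1-1/q\}.$$

**Theorem 1.** *Let $\Omega$ be any open set, let $\mathscr V$ be as in Section 1.1, and let $A:[0,T]\to\mathcal A_q(\delta,\Lambda)$. Suppose that*

$$\int_0^T\frac{\omega(\tau)}{\tau^{1+\beta_q}}\,d\tau<\infty. \tag{2}$$

*Then (P) has maximal $L^r(L^q)$-regularity for every $r\in(1,\infty)$. In particular, this holds if $A\in C^\alpha([0,T];L^\infty)$ with $\alpha>\beta_q$.*

Thus real coefficients that are Lipschitz in time give maximal regularity in every $L^q$, on every open set. The next result shows that $\beta_q$ is the correct exponent.

**Theorem 2.** *Let $\varepsilon>0$. In each of the following cases there are a real, symmetric, uniformly elliptic $A\in C^\alpha([0,T];L^\infty)$ and a bounded $f$ with bounded support such that the variational solution of (P) satisfies $u'\notin L^1(J;L^q)$.*

*(a) $\Omega$, $\mathscr V$ and $q$ are arbitrary, and $\alpha=1/2$. Here one can take $\|A-I\|_\infty\le\varepsilon$.*

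*(b) $\Omega$ and $\mathscr V$ are arbitrary, $d\ge2$, $q>2$ and $0<\alpha<1-1/q$.*

*(c) $\Omega$ is a certain bounded open subset of $\mathbb R^2$, $\mathscr V=W_0^{1,2}(\Omega)$, $q>2$ and $0<\alpha<1-1/q$. Here one can take $\|A-I\|_\infty\le\varepsilon$.*

On the whole space the remaining endpoint can be decided as well.

**Theorem 3.** *Let $\Omega=\mathbb R^d$ with $d\ge2$, let $1<q,r<\infty$ and $0<\alpha\le1$. The following are equivalent.*

*(i) Problem (P) has maximal $L^r(L^q)$-regularity for every uniformly $q$-elliptic $A\in C^\alpha([0,T];L^\infty)$.*

*(ii) The same holds for every real, symmetric, uniformly elliptic $A\in C^\alpha([0,T];L^\infty)$.*

*(iii) $\alpha>1/2$ and $\alpha\ge1-1/q$.*

We do not know whether $\alpha=1-1/q$, $q>2$, suffices on every open set. This is the only Hölder exponent that Theorems 1 and 2 leave undecided when $d\geq2$.

### 1.5. A bilinear estimate with two time scales

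The positive results rest on the following inequality.

**Theorem 4.** *Let $p\ge2$, $A,B\in\mathcal A_p(\delta,\Lambda)$ and $a,b>0$. Suppose that $v\in\mathrm D(L^A)$ and $g\in\mathrm D(L^B)$ satisfy*

$$\|v\|_p\le1,\qquad \|L^Av\|_p\le a,\qquad \|g\|_{p'}\le1,\qquad \|L^Bg\|_{p'}\le b .$$

*Then, with $C=C(p,\delta,\Lambda)$,*

$$\int_\Omega|\nabla v|\,|\nabla g|\le C\max\{a^{1/2}b^{1/2},\ a^{1/p}b^{1/p'}\}.$$

For $a=b$ this is the fixed-time inequality behind the bilinear embedding of [CD2]. What matters here is the dependence on $a/b$, which produces $\beta_q$.

## 2. Power functions and generalised convexity

We collect the tools from [CD1, CD2] in the form we need.

### 2.1. Properties of $\Delta_q$

One has $\Delta_q=\Delta_{q'}$, and $q\mapsto\Delta_q(A)$ is nonincreasing on $[2,\infty)$; see [CD2, Lemma 4]. In particular $\Delta_2\ge\Delta_q$. The definition gives

$$|\Delta_q(A)-\Delta_q(B)|\le2\|A-B\|_\infty,\qquad |\Delta_q(A)-\Delta_s(A)|\le2\|A\|_\infty\Big|\frac1q-\frac1s\Big|. \tag{3}$$

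Let $\sigma=|1-2/q|$. Since $\mathcal I_{q'}\mathcal I_q=(1-\sigma^2)I$, the substitution $\eta=\mathcal I_q\xi$ shows that, for $q$-elliptic $A$,

$$\Delta_q(A^*)\ge\frac{1-\sigma}{1+\sigma}\,\Delta_q(A). \tag{4}$$

Generalised convexity of $|\zeta|^s$, $s>1$, enters through the following formula. Let $v\in W^{1,2}(\Omega)$, and put $\xi=(\overline v/|v|)\nabla v$ where $v\neq0$. Then $\nabla|v|=\operatorname{Re}\xi$, and the chain rule gives, a.e. on $\{v\ne0\}$,

$$\operatorname{Re}\big\langle A\nabla v,\nabla(|v|^{s-2}v)\big\rangle=\frac s2|v|^{s-2}\operatorname{Re}\langle A\xi,\mathcal I_s\xi\rangle\ge\frac s2\Delta_s(A)\,|v|^{s-2}|\nabla v|^2. \tag{5}$$

### 2.2. Admissible test functions

The next lemma is the only property of the boundary conditions that we use directly. Compare [CD2, Section 6] and [E].

**Lemma 5.** *Let $\Phi:\mathbb C^2\to\mathbb C$ be Lipschitz, with $\Phi(0,\eta)=0$ for all $\eta$. If $v,g\in\mathscr V$, then $\Phi(v,g)\in\mathscr V$.*

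*Proof.* This is clear for $\mathscr V=W^{1,2}(\Omega)$. Otherwise, approximate $v,g$ in $W^{1,2}(\Omega)$ by $v_k,g_k\in C_c^\infty(\mathbb R^d\setminus D)$. The functions $\Phi(v_k,g_k)$ are Lipschitz with compact support in $\mathbb R^d\setminus D$, so by mollification they belong to $\mathscr V$. They are bounded in $W^{1,2}(\Omega)$ and converge to $\Phi(v,g)$ in $L^2$. Since $\mathscr V$ is weakly closed, the lemma follows. ∎

### 2.3. The autonomous problem

Write $N^A=I+L^A$. We use the same symbol for its realization in $L^q$.

**Proposition 6** ([CD2, Theorem 3 and Sections 6–7]). *Let $A\in\mathcal A_q(\delta,\Lambda)$.*

*(i) The semigroup $e^{-\tau L^A}$ extends from $L^2\cap L^q$ to a strongly continuous semigroup on $L^q$. It is analytic and contractive in a sector whose angle depends only on $q,\delta,\Lambda$. Hence*
$$\|(N^A)^ke^{-\tau N^A}\|_{q\to q}\le C\tau^{-k},\qquad k=1,2.$$

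*(ii) For $1<r<\infty$, the operator*
$$\mathcal M_Af(t)=N^A\int_0^te^{-(t-s)N^A}f(s)\,ds$$
*is bounded on $L^r(J;L^q)$.*

*The constants depend only on $q,r,\delta,\Lambda,T$.*

The uniformity in (ii) is not stated explicitly in [CD2], so we justify it. There (ii) is deduced, by the abstract theorems of [CDMY, DV, PS], from (i) and the inequality

$$\int_0^\infty\big|\langle L^Ae^{-\tau e^{\pm i\theta}L^A}f,h\rangle\big|\,d\tau\le C\|f\|_q\|h\|_{q'},$$

where $\theta>0$ and $C$ depend only on $q,\delta,\Lambda$. By Hölder's inequality, both properties pass to the $\ell^q$-direct sum of any sequence of such operators. That direct sum therefore has maximal regularity, which gives a uniform bound.

## 3. Strategy for proving Theorem 1

We freeze the coefficients at time $t$, as in Acquistapace and Terreni [AT]. This turns (P) into a Volterra equation. For $\tau=t-s$, its kernel is given by

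$$\langle K(t,s)x,h\rangle=\int_\Omega\big\langle(A(t)-A(s))\nabla v,\nabla g\big\rangle .$$

Here $v\in L^q$ is a resolvent of $L^{A(s)}$ at time scale $1$. The function $g\in L^{q'}$ comes from the semigroup of $L^{A(t)^*}$ at the short time scale $\tau$.

If $q=2$, the Cauchy–Schwarz inequality suffices. If $q\ne2$, Hölder's inequality is of no use, since one of the two gradients need not belong to the required space.

The method of [CD2] estimates the product $|\nabla v||\nabla g|$ without estimating either factor in $L^q$ or $L^{q'}$. Moreover, it allows two unrelated matrices. It tests the two equations with the partial derivatives of the Nazarov–Treil Bellman function [NT, DrV]. That function is first modified so as to grow quadratically, which makes the test functions admissible on any open set.

The $\overline\zeta$-derivative of the mixed term of the Bellman function is a multiple of

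$$W(\zeta,\eta)\,\zeta,\qquad W(\zeta,\eta)=\max\{|\zeta|^{p-2},\ |\eta|^{2-p'}\}.$$

Since we work at a fixed time, our test functions need not be the derivatives of a single function. We may therefore truncate $W$ directly, which avoids the correction terms needed in [CD2]. Rescaling $g$ relative to $v$ then gives the sharp dependence on the two time scales.

## 4. Proof of the bilinear estimate (Theorem 4)

For $p=2$ the theorem follows from (1), which gives $\delta\|\nabla v\|_2^2\le a$ and $\delta\|\nabla g\|_2^2\le b$. Assume from now on that $p>2$, and put

$$\gamma=2-p'=\frac{p-2}{p-1},\qquad \mathcal D(g)=\int_{\{g\ne0\}}|g|^{-\gamma}|\nabla g|^2 .$$

In the next two lemmas $A,B\in\mathcal A_p(\delta,\Lambda)$, $v\in\mathrm D(L^A)$ and $g\in\mathrm D(L^B)$. We assume that $v,L^Av\in L^p$ and $g,L^Bg\in L^{p'}$. Constants depend only on $p,\delta,\Lambda$.

### 4.1. The power function

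**Lemma 7.** $\ \mathcal D(g)\le C\|L^Bg\|_{p'}\|g\|_{p'}^{p'-1}$.

*Proof.* By Lemma 5, the function $\varphi_n=\max\{|g|,1/n\}^{-\gamma}g$ belongs to $\mathscr V$. It satisfies $|\varphi_n|\le|g|^{p'-1}$.

On $\{|g|\le1/n\}$ we have $\operatorname{Re}\langle B\nabla g,\nabla\varphi_n\rangle\ge0$ a.e. On the complement we use (5) with $s=p'$. Hence, by (1),

$$\frac{p'\delta}2\int_{\{|g|>1/n\}}|g|^{-\gamma}|\nabla g|^2\le\int_\Omega|L^Bg|\,|g|^{p'-1}.$$

Apply Hölder's inequality and let $n\to\infty$. ∎

### 4.2. The mixed term

Put $m=\max\{|v|^{p-1},|g|\}$. Then $W:=W(v,g)=m^\gamma$.

**Lemma 8.** *We have*

$$\int_\Omega W|\nabla v|^2\le C\|L^Av\|_p\big(\|v\|_p^{p-1}+\|v\|_p\|g\|_{p'}^{\gamma}\big)+C\,\mathcal D(g).$$

*Proof.* Let $m_n=\min\{\max\{m,1/n\},n\}$ and $W_n=m_n^\gamma$. As a function of $(v,g)\in\mathbb C^2$, the weight $W_n$ is bounded and Lipschitz, and it is constant for $|v|^{p-1}\ge n$. So $W_nv$ is a Lipschitz function of $(v,g)$ that vanishes for $v=0$. By Lemma 5, $W_nv\in\mathscr V$.

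We estimate $H_n=\operatorname{Re}\langle A\nabla v,\nabla(W_nv)\rangle$ a.e. on three sets that partition $\Omega$.

*Where $m\le1/n$ or $m\ge n$*, we have $\nabla W_n=0$. Thus $H_n\ge\delta W_n|\nabla v|^2$.

*Where $1/n<m<n$ and $|v|^{p-1}\ge|g|$*, we have $W_n=|v|^{p-2}$. By (5), again $H_n\ge\delta W_n|\nabla v|^2$.

*Where $1/n<m<n$ and $|v|^{p-1}<|g|$*, we have $W_n=|g|^\gamma$ and $|v|<|g|^{1-\gamma}$. Hence

$$|v\nabla W_n|\le\gamma|v||g|^{\gamma-1}|\nabla g|\le|\nabla g|,$$

and therefore

$$H_n\ge\delta W_n|\nabla v|^2-\Lambda|\nabla v||\nabla g|\ge\frac\delta2W_n|\nabla v|^2-\frac{\Lambda^2}{2\delta}|g|^{-\gamma}|\nabla g|^2 .$$

Integrate, and use (1) together with $W_n\le|v|^{p-2}+|g|^\gamma+n^{-\gamma}$. This gives

$$\frac\delta2\int_\Omega W_n|\nabla v|^2\le\int_\Omega\big(|v|^{p-2}+|g|^\gamma+n^{-\gamma}\big)|v||L^Av|+\frac{\Lambda^2}{2\delta}\mathcal D(g).$$

The term containing $n^{-\gamma}$ tends to zero, because $v,L^Av\in L^2$. Since $\gamma/p'+2/p=1$, Hölder's inequality and Fatou's lemma finish the proof. ∎

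### 4.3. Rescaling

We have $W\ge|g|^\gamma$, and $\nabla g=0$ a.e. on $\{g=0\}$. Hence

$$\int_\Omega|\nabla v||\nabla g|\le\Big(\int_\Omega W|\nabla v|^2\Big)^{1/2}\mathcal D(g)^{1/2}.$$

Apply this inequality and Lemmas 7 and 8 to the pair $(v,\varepsilon g)$, where $0<\varepsilon\le1$. Under the hypotheses of Theorem 4 we obtain

$$\varepsilon\int_\Omega|\nabla v||\nabla g|\le C\,(a+\varepsilon^{p'}b)^{1/2}(\varepsilon^{p'}b)^{1/2}.$$

If $a\ge b$, take $\varepsilon=1$, which gives the bound $Ca^{1/2}b^{1/2}$. If $a<b$, take $\varepsilon^{p'}=a/b$, which gives $Ca/\varepsilon=Ca^{1/p}b^{1/p'}$. ∎

## 5. Frozen coefficients

Let $\mathcal F$ be the span of the functions $\phi(t)x$ with $\phi\in C_c^\infty(J)$ and $x\in L^2\cap L^q$. For $f\in\mathcal F$, integration by parts gives

$$\mathcal M_Af(t)=f(t)-\int_0^te^{-(t-s)N^A}f'(s)\,ds. \tag{6}$$

**Lemma 9.** *For $A,B\in\mathcal A_q(\delta,\Lambda)$ and $\tau>0$,*

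$$\|e^{-\tau N^A}-e^{-\tau N^B}\|_{q\to q}+\|\mathcal M_A-\mathcal M_B\|_{L^r(L^q)\to L^r(L^q)}\le C\|A-B\|_\infty .$$

*Proof.* Assume $A\neq B$ and put $R=\delta/(4\|A-B\|_\infty)$. If $R\le2$, the claim follows from Proposition 6. Let $R>2$.

By (3), the matrices $A_z=A+z(B-A)$ with $|z|<R$ belong to $\mathcal A_q(\delta/2,\Lambda+\delta)$. Their semigroups on $L^2$ depend holomorphically on $z$ [K, Chapters VII and IX]. Hence the function

$$F(z)=\langle e^{-\tau N^{A_z}}x,h\rangle,\qquad x\in L^2\cap L^q,\ h\in L^2\cap L^{q'},$$

is holomorphic. By Proposition 6, $|F|\le\|x\|_q\|h\|_{q'}$. The Schwarz lemma gives $|F(1)-F(0)|\le2\sup|F|/R$, which is the first estimate.

By (6), the same argument applies to $\int_J\langle\mathcal M_{A_z}f,h\rangle\,dt$ for $f\in\mathcal F$ and $h\in C_c(J;L^2\cap L^{q'})$. This gives the second estimate. ∎

Return to a time-dependent $A$ and write $N(t)=N^{A(t)}$. For $f\in\mathcal F$, define

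$$Sf(t)=(\mathcal M_{A(t)}f)(t).$$

By (6) and Lemma 9, $Sf$ is continuous on $[0,T]$ with values in $L^2\cap L^q$.

**Proposition 10.** *If $\int_0^T\omega(\tau)\tau^{-3/2}\,d\tau<\infty$, then $S$ extends to a bounded operator on $L^r(J;L^q)$ for every $r\in(1,\infty)$.*

*Proof.* First let $r\ge2$. Divide $J$ into $2^k$ equal intervals, and let $t_k(t)$ be the left endpoint of the one containing $t$. Put $S_kf(t)=(\mathcal M_{A(t_k(t))}f)(t)$.

The difference $S_{k+1}f-S_kf$ is a sum of $2^k$ functions with disjoint supports in time. By Lemma 9, each of them has norm at most $C\omega(2^{-k-1}T)\|f\|_{L^r(L^q)}$. Therefore

$$\|S_{k+1}f-S_kf\|_{L^r(L^q)}\le C\,2^{k/2}\omega(2^{-k-1}T)\,\|f\|_{L^r(L^q)}.$$

The right-hand side is summable in $k$, and $S_0=\mathcal M_{A(0)}$ is bounded. By (6) and Lemma 9, $S_kf(t)\to Sf(t)$ in $L^q$ for every $t$. Fatou's lemma gives the claim.

Now let $r<2$. Away from the support of $f$, the operator $S$ is given by the kernel

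$$k(t,s)=\mathbf 1_{\{s<t\}}N(t)e^{-(t-s)N(t)}.$$

Proposition 6(i) yields

$$\|k(t,s)-k(t,s')\|_{q\to q}\le C\frac{|s-s'|}{|t-s|^2}\qquad\text{for }|t-s|>2|s-s'|.$$

As $S$ is bounded on $L^2(J;L^q)$, the vector-valued Calderón–Zygmund theorem [BCP] on the interval $J$ shows that it is of weak type $(1,1)$. Interpolation completes the proof. ∎

## 6. Maximal regularity: proofs of Theorems 1 and 3

Multiplying $u$ and $f$ by $e^{-t}$, we may replace $L^{A(t)}$ by $N(t)$ in (P). Put $\mathcal N(t)=I+\mathcal L^{A(t)}$. This operator generates an analytic semigroup on $\mathscr V^*$, and

$$\|e^{-\tau\mathcal N(t)}\|_{\mathscr V^*\to\mathscr V}\le C/\tau;$$

see [O, Chapter 1] or [HO]. For $s<t$, define

$$P(t,s)=e^{-(t-s)\mathcal N(t)}\big(\mathcal N(t)-\mathcal N(s)\big),\qquad K(t,s)=N(t)P(t,s)N(s)^{-1}.$$

These kernels are norm continuous on $\{s<t\}$, with values in the bounded operators on $\mathscr V$ and on $L^2$ respectively. Moreover,

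$$\|P(t,s)\|_{\mathscr V\to\mathscr V}\le C\,\frac{\omega(t-s)}{t-s}. \tag{7}$$

### 6.1. The kernel estimate

**Lemma 11.** *If $A:[0,T]\to\mathcal A_q(\delta,\Lambda)$ and $\tau=t-s>0$, then*

$$\|K(t,s)\|_{q\to q}\le C\,\omega(\tau)\,\tau^{-1-\beta_q}.$$

*Proof.* Let $x\in L^2\cap L^q$ and $h\in L^2\cap L^{q'}$, with $\|x\|_q=\|h\|_{q'}=1$. Put

$$v=N(s)^{-1}x,\qquad g=N(t)^*e^{-\tau N(t)^*}h.$$

Then

$$|\langle K(t,s)x,h\rangle|=\Big|\int_\Omega\big\langle(A(t)-A(s))\nabla v,\nabla g\big\rangle\Big|\le\omega(\tau)\int_\Omega|\nabla v||\nabla g|. \tag{8}$$

By (4) and Proposition 6(i),

$$\|v\|_q\le1,\qquad\|L^{A(s)}v\|_q\le2,\qquad\|\tau g\|_{q'}\le C,\qquad\|L^{A(t)^*}(\tau g)\|_{q'}\le C/\tau .$$

If $q\ge2$, apply Theorem 4 with $p=q$ to the pair $(v,\tau g/C)$. If $q<2$, apply it with $p=q'$ to the pair $(\tau g/C,v)$. In both cases

$$\tau\int_\Omega|\nabla v||\nabla g|\le C\max\{\tau^{-1/2},\tau^{-1/q'}\}\le C_T\,\tau^{-\beta_q}. \qquad∎$$

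### 6.2. Proof of Theorem 1

In view of Lemma 11 and the inequality $\beta_q\ge1/2$, Theorem 1 is a consequence of the following criterion.

**Proposition 12.** *Suppose that $\int_0^T\omega(\tau)\tau^{-3/2}d\tau<\infty$, and that $\|K(t,s)\|_{q\to q}\le\kappa(t-s)$ for some $\kappa\in L^1(J)$. Then (P) has maximal $L^r(L^q)$-regularity for all $r\in(1,\infty)$.*

*Proof.* Let $\mathcal P$ and $\mathcal K$ be the Volterra operators with kernels $P$ and $K$. Measurability of $K$ in $L^q$ follows from its continuity in $L^2$ and Pettis' theorem.

Suppose a Volterra kernel is dominated by an integrable function of $t-s$. Then the associated operator has norm at most $1/2$ on $L^r$ with weight $e^{-\lambda t}$, provided $\lambda$ is large. By (7), by Lemma 11 with exponent $2$, and by the hypothesis, it follows that:

- $I-\mathcal P$ is invertible on $L^2(J;\mathscr V)$;
- $I-\mathcal K$ is invertible on $L^2(J;L^2)$ and on $L^r(J;L^q)$, and the two inverses are given by the same Neumann series.

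Let $f\in\mathcal F$ and let $u$ be the variational solution. For fixed $t$ we have

$$u'(s)+\mathcal N(t)u(s)=f(s)+\big(\mathcal N(t)-\mathcal N(s)\big)u(s).$$

Duhamel's formula in $\mathscr V^*$ therefore gives

$$u(t)=N(t)^{-1}Sf(t)+\mathcal Pu(t). \tag{9}$$

Put $w=(I-\mathcal K)^{-1}Sf\in L^2(J;L^2)\cap L^r(J;L^q)$. Applying $N(t)^{-1}$ to the identity $w=Sf+\mathcal Kw$, we see that the function $t\mapsto N(t)^{-1}w(t)$ also solves (9). It belongs to $L^2(J;\mathscr V)$, and $I-\mathcal P$ is injective there. Hence

$$u(t)=N(t)^{-1}w(t)\qquad\text{for a.e. }t.$$

Thus $u(t)\in\mathrm D(L_q^{A(t)})$ and $u'=f-w$. By Proposition 10,

$$\|u'\|_{L^r(L^q)}+\|w\|_{L^r(L^q)}\le C\|f\|_{L^r(L^q)}.$$

The space $\mathcal F$ is dense in $L^r(J;L^q)$ and in its intersection with $L^2(J;L^2)$. The identities $u=N(\cdot)^{-1}w$ and $u'=f-w$ pass to the limit. This proves existence, the estimate, and consistency with the variational solution.

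Finally, let $u\in W^{1,r}(J;L^q)$ be a solution with $f=0$. Each $N(t)$ is accretive in $L^q$, so $\frac d{dt}\|u\|_q^q\le0$ a.e. Hence $u=0$. ∎

**Remark 13.** Initial values $u_0\in(L^q,\mathrm D(L_q^{A(0)}))_{1-1/r,r}$ are covered too. Such a $u_0$ is the value at $0$ of a function

$$z\in W^{1,r}(-1,0;L^q)\cap L^r(-1,0;\mathrm D(L_q^{A(0)}))\quad\text{with}\quad z(-1)=0.$$

Extend $A$ by $A(0)$ and $f$ by $z'+L_q^{A(0)}z$, and apply Theorem 1 on $(-1,T)$.

### 6.3. The special case $\Omega=\mathbb R^d$: proof of Theorem 3

The implication (i)⇒(ii) is trivial, and (ii)⇒(iii) follows from Theorem 2(a) and (b). By Theorem 1, it remains to prove (i) for $q>2$ and $\alpha=1-1/q$.

We use Meyers' estimate ([M]; see [ATc, Chapter 1] for complex coefficients). For all $p_0>2$ sufficiently close to $2$, it gives

$$\|\nabla(N^A)^{-1}x\|_{p_0}\le C\|x\|_{p_0},\qquad x\in L^2\cap L^{p_0},$$

where $C$ and the range of $p_0$ depend only on $d$ and the ellipticity constants. Fix such a $p_0<q$.

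Define $v$ and $g$ as in Lemma 11, now with $\|x\|_{p_0}=\|h\|_{p_0'}=1$. Then $\|\nabla v\|_{p_0}\le C$. Hölder's inequality and Lemma 7, with $p=p_0$, give

$$\|\nabla g\|_{p_0'}^2\le\mathcal D(g)\,\|g\|_{p_0'}^{2-p_0'}\le C\|L^{A(t)^*}g\|_{p_0'}\|g\|_{p_0'}\le C\tau^{-3}.$$

By (8), $\|K(t,s)\|_{p_0\to p_0}\le C\omega(\tau)\tau^{-3/2}$.

By (3), there is $p_1>q$ such that $A(t)\in\mathcal A_{p_1}(\delta/2,\Lambda)$ for all $t$. Lemma 11 gives

$$\|K(t,s)\|_{p_1\to p_1}\le C\omega(\tau)\tau^{-2+1/p_1}.$$

Write $1/q=(1-\theta)/p_0+\theta/p_1$ with $0<\theta<1$. The Riesz–Thorin theorem yields

$$\|K(t,s)\|_{q\to q}\le C\omega(\tau)\,\tau^{-2+1/q+\eta},\qquad \eta=(1-\theta)\Big(\frac12-\frac1{p_0}\Big)>0 .$$

For $\omega(\tau)\le C\tau^{1-1/q}$ this bound is integrable. Since $1-1/q>1/2$, Proposition 12 applies. ∎

## 7. Counterexamples: proof of Theorem 2

In each case we choose the solution and its flux first, and then read off the coefficients.

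For (a) and (b) it suffices to construct, for every $T$, examples on $\mathbb R$ and on $\mathbb R^2$ respectively, in which $u$ is bounded and has compact spatial support. Indeed, one adds variables $x'$ by passing to $u\,\chi(x')$ and $A\oplus I$, with $\chi\in C_c^\infty$. This changes $f$ into the bounded function $f\chi-u\Delta\chi$. A parabolic rescaling and a translation then move the support into $\Omega$, and the boundary conditions play no role.

### 7.1. The exponent $1/2$

Fix a nonzero real $\phi\in C_c^\infty(-1,1)$, and $\chi\in C_c^\infty(\mathbb R)$ with $\chi=1$ on $[-1,1]$. For small $\varepsilon>0$, put

$$\Psi(t,x)=\varepsilon\phi(x)\sum_{j\ge1}8^{-j}\sin(4^jt)\sin(2^jx),\qquad U=x+\Psi_x,\qquad A=\frac{1+\Psi_t}{1+\Psi_{xx}} .$$

The functions $\Psi_t$ and $\Psi_{xx}$ are bounded by $C\varepsilon$. They are $1/2$-Hölder continuous in $t$, uniformly in $x$, because

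$$\sum_j2^{-j}\min\{1,4^j\tau\}\le C\tau^{1/2}.$$

So $A\in C^{1/2}([0,T];L^\infty)$ and $|A-1|\le C\varepsilon$.

We have $AU_x=1+\Psi_t$, and hence $U_t=(AU_x)_x$ in the sense of distributions. On the support of $\chi'$ we have $A=1$ and $U=x$. Therefore $u=t\chi U$ is the variational solution with the bounded datum

$$f=\chi U-t(2\chi'+x\chi'').$$

Now $u_t=\chi U+t\Psi_{tx}$, where

$$\Psi_{tx}=\varepsilon\sum_{k\ge1}\cos(4^kt)\big[\phi\cos(2^kx)+2^{-k}\phi'\sin(2^kx)\big].$$

Choose $\vartheta\in C_c^\infty(J\times\mathbb R)$ with $\iint\vartheta\phi\ne0$, and pair $\Psi_{tx}$ with $\vartheta\cos(4^jt)\cos(2^jx)$. An integration by parts in $t$ shows that the terms with $k\ne j$ contribute $O(j4^{-j})$ in total. The term $k=j$ tends to $\frac\varepsilon4\iint\vartheta\phi\neq0$ as $j\to\infty$.

By the Riemann–Lebesgue lemma, $\Psi_{tx}$ is not locally integrable. This proves (a).

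### 7.2. Oscillating perturbations of a stationary solution

**Lemma 14.** *Let $\Omega\subseteq\mathbb R^2$, $0<\alpha<1$, and let $A_0$ be real, symmetric and elliptic. Let $U_0\in\mathrm D(L^{A_0})$ be real, and assume that $U_0$ and $L^{A_0}U_0$ are bounded with bounded support. Suppose that there are disjoint discs $B_j=B(x_j,r_j)\subset\Omega$ with $1\ge r_j\to0$, and numbers $0<\sigma_j\le1$, such that*

$$|\nabla U_0|\ge\frac{\sigma_j}{r_j}\ \text{ a.e. on }B_j,\qquad \sup_j\ \sigma_j\,r_j^{\,2\alpha-2+2/q}=\infty. \tag{10}$$

*Then the conclusion of Theorem 2 holds for some $A$ with $\|A-A_0\|_\infty$ as small as we wish. The solution is bounded and supported in $\operatorname{supp}U_0$.*

*Proof.* Fix a nonzero real $\phi\in C_c^\infty(B(0,1))$. For small $\varepsilon>0$, put

$$w=\varepsilon\sum_j\sigma_jr_j^{2\alpha}\sin(t/r_j^2)\,(\partial_1\phi)\Big(\frac{x-x_j}{r_j}\Big),$$

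$$G=\varepsilon\sum_j\sigma_jr_j^{2\alpha-1}\cos(t/r_j^2)\,\phi\Big(\frac{x-x_j}{r_j}\Big)e_1 .$$

Then $w_t=\operatorname{div}G$. By (10), on $B_j$ we have

$$|\nabla w|+|G|+r_j^2\big(|\partial_t\nabla w|+|\partial_tG|\big)\le C\varepsilon\,r_j^{2\alpha}|\nabla U_0|. \tag{11}$$

In particular $w\in L^\infty(J;W^{1,2}_0)$ and $G\in L^\infty(J;L^2)$.

Put $U=U_0+w$, $E=\nabla U$ and $H=G-A_0\nabla w$. For small $\varepsilon$ we have $|E|\ge|\nabla U_0|/2$ on each $B_j$. Define the symmetric matrix

$$M=\frac{H\otimes E+E\otimes H}{|E|^2}-\frac{(H\cdot E)\,E\otimes E}{|E|^4}\quad\text{on }\bigcup_jB_j,$$

and let $M=0$ elsewhere. Then $ME=H$.

By (11), $|M|+r_j^2|\partial_tM|\le C\varepsilon r_j^{2\alpha}$ on $B_j$. Hence

$$|M(t)-M(s)|\le C\varepsilon\,r_j^{2\alpha}\min\{1,|t-s|/r_j^2\}\le C\varepsilon|t-s|^\alpha\quad\text{on }B_j .$$

So $A=A_0+M$ is elliptic, belongs to $C^\alpha([0,T];L^\infty)$, and satisfies $\|A-A_0\|_\infty\le C\varepsilon$.

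By construction $A\nabla U=A_0\nabla U_0+G$. Therefore $U_t+\mathcal L^{A(t)}U=L^{A_0}U_0$ in $\mathscr V^*$. It follows that $u=tU$ is the variational solution with the bounded datum $f=U+tL^{A_0}U_0$.

Finally, $u_t=U+tw_t$, and

$$\int_0^Tt\,\|w_t(t)\|_{L^q(B_j)}\,dt=c\,\varepsilon\,\sigma_jr_j^{\,2\alpha-2+2/q}\int_0^Tt\,|\cos(t/r_j^2)|\,dt,$$

with $c=\|\partial_1\phi\|_q>0$. The last integral tends to $T^2/\pi$. By (10), $u_t\notin L^1(J;L^q)$. ∎

### 7.3. Proof of (b)

Since $\alpha<1-1/q$, we can choose $\mu\in(0,1)$ with $\mu+2\alpha-2+2/q<0$. We use Meyers' example [M]:

$$A_0=\frac{x\otimes x}{|x|^2}+\mu^2\Big(I-\frac{x\otimes x}{|x|^2}\Big),\qquad U_0=\chi(x)\,|x|^{\mu-1}x_1 ,$$

where $\chi\in C_c^\infty(\mathbb R^2)$ equals $1$ on the unit disc.

In the unit disc, $U_0$ is a weak solution of $\operatorname{div}(A_0\nabla U_0)=0$, and $|\nabla U_0|\ge\mu|x|^{\mu-1}$. Away from the origin, $A_0$ and $U_0$ are smooth, so $L^{A_0}U_0$ is bounded. Lemma 14 applies with

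$$r_j=4^{-j},\qquad x_j=3r_je_1,\qquad \sigma_j=\tfrac\mu4\,r_j^\mu,\qquad j\ge1 .$$

### 7.4. Proof of (c)

Let $\rho_j=2^{-j}$ and $r_j=e^{-2^j}\rho_j$ for $j\ge1$. Choose disjoint discs $B(y_j,\rho_j)$ inside a bounded set, and let $\Omega$ be the union of the annuli $\{r_j<|x-y_j|<\rho_j\}$.

Take $A_0=I$. Let $\chi$ be smooth, equal to $1$ on $[0,1/2]$ and to $0$ near $1$. On the $j$-th annulus put

$$U_0=8^{-j}\,\chi\Big(\frac{|x-y_j|}{\rho_j}\Big)\log\frac{|x-y_j|}{r_j}.$$

Then $|U_0|\le C\rho_j^2$ on this annulus, $U_0\in W^{1,2}_0(\Omega)$, and $\Delta U_0$ is bounded.

Since $3r_j\le\rho_j/2$, on the disc $B_j=B(y_j+2r_je_1,r_j)$ we have $|\nabla U_0|\ge8^{-j}/(3r_j)$. So (10) holds with $\sigma_j=8^{-j}/3$, for every $\alpha<1-1/q$. Lemma 14 completes the proof. ∎

## Appendix A. Comparison with known results

### A.1. The Hilbert space case

For $q=2$, Theorem 1 is due to Ouhabaz and Spina [OS] in its Hölder form, and to Haak and Ouhabaz [HO] under condition (2). The refinements of [DZ, AE], which use fractional Sobolev or BMO conditions in time, are not contained in our results.

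Fackler [F1] showed that the exponent $1/2$ is insufficient for abstract forms. Bechtel, Mooney and Veraar [BMV] gave counterexamples for differential operators. We claim no priority for the case $q=2$ of Theorem 2(a), which is included to complete Theorem 3.

### A.2. The case $q\ne2$

The scheme of Sections 5 and 6.2 goes back to [AT]. It was developed for maximal regularity by Hieber and Monniaux [HM], by Portal and Štrkalj [PŠ], and in [HO]. These abstract results reduce the problem to a kernel estimate such as Lemma 11.

For divergence-form operators in $L^q$, Fackler [F2] assumes vanishing mean oscillation in $x$. Bechtel and Gabel [BG] assume mixed fractional regularity in $t$ and $x$.

Another route is to identify the domain of $(L_q^A)^{1/2}$ with a Sobolev space that does not depend on $A$. By Bechtel's theorem [B], under geometric hypotheses on $\Omega$ this is possible up to a critical exponent, and not beyond it. For measurable coefficients that exponent can be arbitrarily close to $2$.

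Theorem 1 needs neither regularity in $x$, nor geometric hypotheses, nor a Sobolev embedding. To our knowledge the threshold $1-1/q$ is new, both as a sufficient and as a necessary condition, already for real coefficients on $\mathbb R^d$.

### A.3. The range of exponents

On general open sets, $q$-ellipticity cannot be dispensed with even in the autonomous case. This follows from Kunstmann's examples, as explained in [CD2, Appendix A]. Quantitative autonomous estimates for real contraction semigroups were recently obtained in [EGH].

## References

[AE] P. Auscher, M. Egert, *On non-autonomous maximal regularity for elliptic operators in divergence form*, Arch. Math. 107 (2016).

[AT] P. Acquistapace, B. Terreni, *A unified approach to abstract linear nonautonomous parabolic equations*, Rend. Sem. Mat. Univ. Padova 78 (1987).

[ATc] P. Auscher, Ph. Tchamitchian, *Square root problem for divergence operators and related topics*, Astérisque 249 (1998).

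[B] S. Bechtel, *$L^p$-estimates for the square root of elliptic systems with mixed boundary conditions II*, arXiv:2201.09561.

[BCP] A. Benedek, A. P. Calderón, R. Panzone, *Convolution operators on Banach space valued functions*, Proc. Nat. Acad. Sci. USA 48 (1962).

[BG] S. Bechtel, F. Gabel, *Non-autonomous $L^q(L^p)$ maximal regularity for complex systems under mixed regularity in space and time*, J. Differential Equations (2024).

[BMV] S. Bechtel, C. Mooney, M. Veraar, *Counterexamples to maximal regularity for operators in divergence form*, Arch. Math. 123 (2024).

[CD1] A. Carbonaro, O. Dragičević, *Convexity of power functions and bilinear embedding for divergence-form operators with complex coefficients*, J. Eur. Math. Soc. 22 (2020).

[CD2] A. Carbonaro, O. Dragičević, *Bilinear embedding for divergence-form operators with complex coefficients on irregular domains*, Calc. Var. Partial Differential Equations 59 (2020).

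[CDMY] M. Cowling, I. Doust, A. McIntosh, A. Yagi, *Banach space operators with a bounded $H^\infty$ functional calculus*, J. Austral. Math. Soc. 60 (1996).

[DrV] O. Dragičević, A. Volberg, *Bilinear embedding for real elliptic differential operators in divergence form with potentials*, J. Funct. Anal. 261 (2011).

[DV] G. Dore, A. Venni, *On the closedness of the sum of two closed operators*, Math. Z. 196 (1987).

[DZ] D. Dier, R. Zacher, *Non-autonomous maximal regularity in Hilbert spaces*, J. Evol. Equ. 17 (2017).

[E] M. Egert, *On $p$-elliptic divergence form operators and holomorphic semigroups*, J. Evol. Equ. 20 (2020).

[EGH] M. Egert, J. Giesselmann, M. Hoffmann, *Quantitative maximal $L^p$-regularity for generators of real contraction semigroups*, arXiv:2610.23357.

[F1] S. Fackler, *J.-L. Lions' problem concerning maximal regularity of equations governed by non-autonomous forms*, Ann. Inst. H. Poincaré Anal. Non Linéaire 34 (2017).

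[F2] S. Fackler, *Nonautonomous maximal $L^p$-regularity under fractional Sobolev regularity in time*, Anal. PDE 11 (2018).

[HM] M. Hieber, S. Monniaux, *Heat-kernels and maximal $L^p$–$L^q$-estimates: the non-autonomous case*, J. Fourier Anal. Appl. 6 (2000).

[HO] B. Haak, E. M. Ouhabaz, *Maximal regularity for non-autonomous evolution equations*, Math. Ann. 363 (2015).

[K] T. Kato, *Perturbation theory for linear operators*, 2nd ed., Springer, 1976.

[L] J.-L. Lions, *Équations différentielles opérationnelles et problèmes aux limites*, Springer, 1961.

[M] N. G. Meyers, *An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations*, Ann. Scuola Norm. Sup. Pisa 17 (1963).

[NT] F. Nazarov, S. Treil, *The hunt for a Bellman function*, Algebra i Analiz 8 (1996).

[O] E. M. Ouhabaz, *Analysis of heat equations on domains*, Princeton University Press, 2005.

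[OS] E. M. Ouhabaz, C. Spina, *Maximal regularity for non-autonomous Schrödinger type equations*, J. Differential Equations 248 (2010).

[PS] J. Prüss, H. Sohr, *On operators with bounded imaginary powers in Banach spaces*, Math. Z. 203 (1990).

[PŠ] P. Portal, Ž. Štrkalj, *Pseudodifferential operators on Bochner spaces and an application*, Math. Z. 253 (2006).
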